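\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{indentfirst}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\inc}{inc}

\title{Near feasible strong core solutions for the multiple partners matching problem under additive and responsive preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When agents can have several partners, every feasible matching may be blocked by some coalition. We ask how far a central coordinator has to exceed the capacities so that no coalition, acting within its true capacities, wants to leave. Bir\'o and Cs\'aji showed that one extra partner per agent is enough for lexicographic preferences, and raised the question of additive and responsive preferences. Our main result is that for additive preferences, on any graph and for any $\varepsilon>0$, there is a solution that no coalition blocks even weakly, in which an agent of capacity $k$ has at most $(1+\varepsilon)k+C(\varepsilon)$ partners. The constant does not depend on the market. We also prove an almost matching lower bound: for capacities at most $K$, the excess needed in the worst case is $\Omega(K/\log K)$ and $\mathcal{O}(K\log\log K/\log K)$. For responsive preferences the excess needed is $\Theta(K)$. Here a solution with at most $2k$ partners per agent can be found in linear time from the rankings of the individual partners, and no method that uses only these rankings can guarantee $2k-2$. All the lower bounds hold for two-sided markets and for the weak core.
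\end{abstract}

\section{Introduction}

The theory of many-to-many matching goes back to Roth \cite{Roth1984}, who studied labour markets in which both workers and firms sign several contracts. Pairwise stable matchings exist in these markets under substitutable preferences. They do not, however, protect the market against a group of agents who leave and contract only among themselves \cite{Blair1988}, \cite{Sotomayor1999}. The solution concepts that give this protection are the \emph{core} and the \emph{strong core}, and both can be empty \cite{KonishiUnver2006}.

A successful answer to non-existence in matching theory is to relax the capacities slightly. Bir\'o and Cs\'aji \cite{BiroCsaji} applied it to the strong core. For lexicographic preferences they showed that the strong core can be empty, but that it becomes non-empty when suitable capacities are raised by one. They closed their paper by asking about the extension of their algorithms to additive and responsive preferences.

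Why are these domains harder? A lexicographic agent never gives up one partner for any number of worse ones, so her demands can be settled one at a time. An additive agent makes such trades, and a deviating coalition can link them into long chains. Scarf's theorem \cite{Scarf1967} still provides a fractional solution in the core. But rounding may take away the one partner who carries most of an agent's utility, and if many agents depend on the same partner then we cannot round in favour of all of them. So already the existence of near feasible solutions is in question.

In this paper we determine how much extra capacity is needed, up to a factor $\log\log K$ for additive preferences and up to a constant factor for responsive ones, where $K$ is the largest capacity. The two domains turn out to be different. For additive preferences a vanishing fraction of $K$ is enough, and for responsive preferences it is not.

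\subsection{Related literature}

The closest work is that of Bir\'o and Cs\'aji \cite{BiroCsaji}, described above. We are not aware of an earlier near feasible existence theorem for the core of multiple partners matching under general additive or responsive preferences.

Nguyen and Vohra \cite{NguyenVohra2018} obtained near feasible stable matchings with couples by rounding a solution of Scarf's lemma. Cs\'aji \cite{Csaji2025} extended this method to hypergraphs, where the capacities change by at most $\ell-1$ if the blocking hyperedges have size at most $\ell$. In our problem a blocking coalition can have any size. Echenique, Goel and Lee \cite{EGL} combined Scarf's theorem with rounding to prove that the core of certain exchange economies with dichotomous preferences is non-empty. Cs\'aji and Nguyen \cite{CsajiNguyen2026} introduced the \emph{supplemented core} for kidney exchange, where the coordinator may use extra donors who are not available to deviating coalitions. We adopt their term, with capacity in the role of the donors.

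There are also existence results for markets with a continuum of agents \cite{AzevedoHatfield}, \cite{CKK2019}, \cite{JagadeesanVocke}, and approximate core results for multiple partners matching games with transferable utility \cite{XiaoLuFang}. Our markets are finite and have no transfers.

We use several known ideas. Giving the members of a coalition unequal weights in Scarf's theorem is due to Billera \cite{Billera1970}, and Huang \cite{Huang2023} applied it to many-to-one matching. Weights that depend on the solution appear in Predtetchinski and Herings \cite{PH2004}. Our fixed point argument adapts the known derivation of Scarf's lemma from equilibria of two-person games. Rounding along the initial segments of preference lists is taken from Budish, Che, Kojima and Milgrom \cite{BCKM2013}. The new ingredients of our existence proof are the choice of the weights (Lemma \ref{lem:weights}) and the extra requests that these weights pay for.

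\subsection{Our contribution}

In Section \ref{sec:empty} we construct two-sided markets with all capacities equal to $K$ in which every solution with a small excess is blocked. The excess ruled out is of order $K/\log K$ for additive preferences and of order $K$ for responsive ones. In particular, no constant can replace the ``plus one'' of \cite{BiroCsaji}. The same construction shows that the extra capacity has to be reserved for the coordinator. If the coalitions may use it too, as they may in \cite{BiroCsaji}, then the core can stay empty for all capacities between $K/2$ and $2K$.

Section \ref{sec:additive} contains our main result, Theorem \ref{th:main}. For additive preferences, with ties allowed and on an arbitrary graph, there is a solution that is not weakly blocked and gives at most $(1+\varepsilon)k(v)+C(\varepsilon)$ partners to each agent $v$ of capacity $k(v)$. Here $C(\varepsilon)$ is independent of the number of agents, of the values and of the capacities. It is large, $2^{\mathcal{O}(\varepsilon^{-1}\log\varepsilon^{-1})}$, but we show that $2^{\Omega(1/\varepsilon)}$ is unavoidable. This is an existence theorem, and its proof does not give an efficient algorithm.

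In Section \ref{sec:ttc} we observe that a variant of the Top Trading Cycle algorithm works for all responsive preferences if the capacities are doubled. We prove that this is optimal to within one partner for methods that only see the rankings. The table shows the worst-case excess for capacities at most $K$. Every lower bound holds for the core, and every upper bound for the strong core.

\begin{center}
\begin{tabular}{l|l|l}
preferences & necessary & sufficient\\
\hline
additive & $\Omega(K/\log K)$ & $\mathcal{O}(K\log\log K/\log K)$\\
responsive & $\Omega(K)$ & $K$\\
either, only rankings known & $K-1$ & $K$\\
\end{tabular}
\end{center}

\section{Preliminaries}

An instance of the \emph{stable fixtures problem} consists of a finite simple graph $G=(N,E)$ of agents and mutually acceptable pairs, a positive integer capacity $k(v)$ for each agent $v$, and the preferences. If $G$ is bipartite then it is a \emph{many-to-many} instance. For $M\subseteq E$ we write $M(v)$ for the set of edges of $M$ at $v$. We call $M$ a \emph{matching} if $|M(v)|\le k(v)$ for all $v$, and we say that $M$ has \emph{excess at most $c$} if $|M(v)|\le k(v)+c$ for all $v$.

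Each agent $v$ has a complete and transitive preference relation $\succeq_v$ over all subsets of $E(v)$, including those larger than $k(v)$. It is \emph{additive} if it is represented by $u_v(B)=\sum_{e\in B}u_v(e)$ with values $u_v(e)>0$, where ties are allowed. It is \emph{responsive} to a strict ranking $>_v$ of $E(v)$ if for all $B\subseteq E(v)$ and $e,f\in E(v)\setminus B$ we have $B+e\succ_v B$, and $B+e\succ_v B+f$ whenever $e>_vf$. Lexicographic preferences are additive, and additive preferences with distinct values are responsive.

Let $M\subseteq E$ be any edge set. A non-empty coalition $U\subseteq N$ \emph{blocks} $M$ if there is a matching $T$, with all its edges inside $U$, such that $T(v)\succ_vM(v)$ for all $v\in U$. It \emph{weakly blocks} $M$ if there is such a matching with $T(v)\succeq_vM(v)$ for all $v\in U$ and strict preference for at least one member. Note that $T$ has to respect the capacities $k$. We call $M$ a \emph{supplemented core solution} if it is not blocked, and a \emph{supplemented strong core solution} if it is not weakly blocked. The solutions that are matchings form the usual \emph{core} and \emph{strong core}.

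Logarithms are to base $2$. We write $t^+=\max\{t,0\}$, and $z(B)=\sum_{e\in B}z(e)$ for a vector $z$.

\subsection*{An example}

Take three agents of capacity one with the rankings
\begin{center}
\begin{tabular}{rl|rl|rl}
$a:$ & $b>c$ & $b:$ & $c>a$ & $c:$ & $a>b$
\end{tabular}
\end{center}
and responsive preferences. The core of this roommates instance is empty. The set $M=\{ab,bc\}$ has excess one and is a supplemented strong core solution. Indeed, $b$ is worse off in every matching, $a$ is worse off without $b$, and $c$ is worse off alone.

\section{Emptiness of the core under small capacity increases}\label{sec:empty}

In this section we prove the lower bounds for known preferences.

\begin{Th}\label{th:lower}
Let $\gamma=10^{-5}$. For every sufficiently large $K$ there are many-to-many instances $I_1$ with additive preferences and $I_2$ with responsive preferences, with all capacities equal to $K$, such that
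\begin{enumerate}
\item[(a)] $I_1$ has no supplemented core solution with excess at most $\gamma K/\log K$;
\item[(b)] $I_2$ has no supplemented core solution with excess at most $\gamma K$;
\item[(c)] the core of $I_1$ remains empty if the capacities are replaced by arbitrary integers between $K/2$ and $2K$.
\end{enumerate}
\end{Th}

The idea is to let the edges act as payments. Certain agents can earn a small surplus by making sales, but they can be compensated only through large prizes, whose winners have to pass on the change. This creates a conflict between three teams, as in the example above. Small payments are converted into prizes by a ladder of agents whose payments double from level to level. An extra place is worth one payment to each agent, so the effect of extra capacity is proportional to the height of the ladder. For additive preferences this height is logarithmic.

\begin{proof}
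Let $n$ be the power of two with $K/36<n\le K/18$. Let $h$ be an integer with $2\le h\le\log(2n)$, and put $m=2n/2^h$ and $P=8n^2$. The index $j\in\{1,2,3\}$ is taken modulo $3$.

\medskip\noindent\emph{The agents.} Every \emph{main agent} $v$ has a unit $\lambda_v$. There are $8n$ \emph{clusters}, each made of seven groups $W_1,W_2,W_3,R,X_1,X_2,X_3$ of $n$ agents with unit $1$. So there are $P$ agents of each of these seven kinds. There are also three \emph{ladders}. Ladder $j$ has levels $L_j^0,\dots,L_j^h$, where $L_j^i$ consists of $P/2^i$ agents with unit $2^i$. Thus
\[
\sum_v\lambda_v=(3h+10)P.
\]
The groups $W_1,W_3,X_2$ are on one side of the market, and $W_2,R,X_1,X_3$ are on the other. The levels of ladder $j$ alternate between the sides, with $L_j^h$ opposite to $W_j$. In addition, each main agent has $5K$ private \emph{dummies}. A dummy is adjacent only to her main agent, and has value $1$ for this edge.

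\medskip\noindent\emph{The edges.} Each edge between main agents is directed from a \emph{payer} to a \emph{receiver}. We write $A\to B$ if all edges from $A$ to $B$ are present. We have
\begin{itemize}
\item the \emph{ring edges} $W_1\to W_2\to W_3\to R\to W_1$ within each cluster;
\item the \emph{sales} $W_j\to X_j$ within each cluster;
\item all edges from each group $X_j$ and each group $X_{j+1}$ to whichever of $L_j^0$ and $L_j^1$ is on the opposite side;
\item the edges $L_j^i\to L_j^{i+1}$ for $0\le i<h$;
\item the \emph{prize edges} from $L_j^h$ to all agents of the groups $W_j$ of all clusters.
\end{itemize}
This graph is bipartite.

\medskip\noindent\emph{The preferences.} An edge from $v$ to $w$ gives a gain of $-\lambda_v$ to $v$ and a gain of $\lambda_v$ to $w$, with two exceptions. A sale gives $21/20$ to its receiver. An agent who receives fewer than $m$ prize edges gains only $2^{h-1}$ from each, instead of $2^h$. Edges to dummies give no gain. Let $\varphi_v(B)$ be the total gain of a main agent $v$ from $B\subseteq E(v)$, and let her utility be
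\[
u_v(B)=\lambda_v|B|+\varphi_v(B).
\]
An edge has value zero for its payer. We remove this degeneracy at the end.

\medskip\noindent\textbf{Claim.} \emph{Let $c\ge0$ be an integer with $(c+1)(3h+11)\le n/84$, and let the capacities satisfy $K/2\le k(v)\le2K$. Then every $M\subseteq E$ with excess at most $c$ is blocked.}

\medskip
For a main agent $v$ put $y_v=\varphi_v(M(v))+c\lambda_v$, so that $u_v(M(v))\le\lambda_vk(v)+y_v$. Since $|M(v)|\le3K$, at least $k(v)$ of her dummies are unmatched in $M$. It is therefore enough to find a non-empty set $U$ of main agents and an edge set $T$ inside $U$ with
\begin{equation}\label{eq:goal}
|T(v)|\le9n\quad\text{and}\quad\varphi_v(T(v))>y_v\qquad\text{for all }v\in U.
\end{equation}
Indeed, $9n\le k(v)$, and when each $v\in U$ fills her remaining places with unmatched dummies we get a blocking coalition. If $y_v<0$ for some $v$ then $U=\{v\}$ and $T=\emptyset$ will do. So assume that $y_v\ge0$ for all $v$, and let $Y=\sum_vy_v$.

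\medskip\noindent\emph{Step 1: $Y$ is small.} Call an agent a \emph{winner} if she receives at least $m$ prize edges in $M$. Let $H$ be the number of winners, let $Z$ be the total gain that the non-winners receive from prize edges, and let $\sigma$ be the number of sales in $M$. Adding up all gains we get
\begin{equation}\label{eq:total}
Y+Z=\sigma/20+c(3h+10)P.
\end{equation}

For an agent $v$ in a group $W_j$ or $R$, let $d^-_v$ and $d^+_v$ be the numbers of ring edges that she receives and pays in $M$. Let $\sigma_v$ be the number of her sales and $g_v$ her gain from prize edges. Then
\[
g_v-\varphi_v(M(v))=d_v^+-d_v^-+\sigma_v.
\]
The sum of these quantities is $\sigma$. For a winner the right-hand side is at most $2n$. For any other agent the left-hand side is at most $g_v+c$, as $y_v\ge0$. Hence
\begin{equation}\label{eq:sales}
\sigma\le2nH+Z+4cP.
\end{equation}

Next we bound $H$. A winner has $g_v\ge2^hm=2n$ and $\sigma_v\le n$, so
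\begin{equation}\label{eq:winner}
y_v\ge d_v^-+(n-d_v^+).
\end{equation}
Fix a cluster. Let $Y'$ be the sum of $y_v$ over it, let $a_j$ be the number of winners in its group $W_j$, and put $a=a_1+a_3$. A ring edge between two winners is counted in \eqref{eq:winner} at its receiver if it is in $M$, and at its payer if it is not. Therefore $aa_2\le Y'$. Moreover,
\[
\sum_{v\in R}y_v\ge\sum_{v\in R}(d_v^--d_v^+)\ge\sum_{\text{winners }v\in W_3}d_v^+-(n-a_1)n-\sum_{\text{winners }v\in W_1}d_v^-.
\]
Adding \eqref{eq:winner} for the winners of $W_1$ and $W_3$ gives $n(a-n)\le Y'$. If $a\le n$ then $(n-a)(n-a_2)\ge0$ implies $a+a_2\le n+Y'/n$. If $a>n$ then $a\le n+Y'/n$ and $a_2\le Y'/n$. In both cases the cluster has at most $n+2Y'/n$ winners, so $H\le P+2Y/n$.

Now \eqref{eq:sales} gives $\sigma\le2nP+4Y+Z+4cP$. Substituting this in \eqref{eq:total} and using $Z\ge0$, we obtain
\[
Y\le\frac{nP}{8}+\frac54\,c(3h+11)P.
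\]

\medskip\noindent\emph{Step 2: choosing a team.} Let \emph{team $j$} consist of ladder $j$ and the groups $W_j,W_{j+1},X_j,X_{j+1}$ of all clusters, together with the groups $R$ if $j=3$. Each main agent is in at most two teams. So for some $j$, which we now fix,
\begin{equation}\label{eq:team}
\sum_{v\in\text{team }j}(y_v+\lambda_v)\le\frac23Y+(3h+10)P\le\frac{nP}{12}+(c+1)(3h+11)P\le\frac{2nP}{21}.
\end{equation}

\medskip\noindent\emph{Step 3: the deviation.} We process the team in the order $W_j$, $R$ (if $j=3$), $W_{j+1}$, $X_j$, $X_{j+1}$, $L_j^0,\dots,L_j^h$, and select the edges that each agent pays. The \emph{income} $\inc(v)$ is the gain of $v$ from the edges selected towards her. The agents of $W_j$ are promised an income of $2n$, which is delivered at the end. If $\inc(v)\le y_v$ then we \emph{discard} $v$ and put $o_v=0$. Otherwise let $o_v\ge0$ be the largest integer with $\lambda_vo_v<\inc(v)-y_v$. In both cases
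\begin{equation}\label{eq:pass}
\inc(v)-(y_v+\lambda_v)\le\lambda_vo_v\le\inc(v).
\end{equation}

Agent $v$ pays $o_v$ edges as follows. An agent of $W_j$ chooses them among her $n$ outgoing ring edges and her $n$ sales. An agent of $R$ chooses ring edges, and an agent of $W_{j+1}$ chooses sales; this is possible as their income is at most $n$. The agents of $X_j$ and $X_{j+1}$ have income at most $21n/20$, and they pay into ladder $j$. The agents of $L_j^i$ with $i<h$ pay to the next level.

The edges entering a level are dealt to its members in cyclic order, one payer after the other. There are at most $2nP$ sales, so by \eqref{eq:pass} the total income of any level is at most $3nP$. Its average income is thus at most $3n\lambda$, where $\lambda$ is the unit of the level. All edges entering the level give the same gain, which is $\lambda$ or $\lambda/2$. Hence each member has income at most $3n\lambda$, receives at most $6n$ edges and has $o_v\le3n$. Every level has at least $4n$ members, so the edges of one payer go to different receivers.

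We started with a total income of $2nP$. By \eqref{eq:pass} each agent withholds at most $y_v+\lambda_v$, and whatever reaches the sales is multiplied by $21/20$. So \eqref{eq:team} gives
\[
2^h\sum_{v\in L_j^h}o_v\ge\frac{21}{20}\Big(2nP-\frac{2nP}{21}\Big)=2nP=2^hmP.
\]
Decrease the numbers $o_v$ on $L_j^h$ until their sum is $mP$, and deal this many prize edges cyclically to the $P$ agents of the groups $W_j$. As $o_v\le3n\le P$, each of these agents receives $m$ different prize edges, which gives her the promised income.

Finally, let $U$ be the set of team members who were not discarded, and let $T$ be the set of selected edges inside $U$. The set $U$ is non-empty, since somebody was selected to pay a prize edge. Discarded agents pay nothing, so every $v\in U$ keeps her whole income and pays at most $o_v$ edges. Thus \eqref{eq:goal} holds, and the Claim is proved.

\medskip
The Claim asserts finitely many strict inequalities. So it stays true if each main agent adds sufficiently small, distinct positive amounts to the values of her edges. Let $I_1$ and $I_2$ be the perturbed instances for $h=\log(2n)$ and for $h=2$, respectively.

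In $I_1$ we have $m=1$, so the exception for prize edges never applies and the preferences are additive. For large $K$ we have $n/(84(3h+11))\ge K/(13000\log K)$. So the Claim applies with $c=\lfloor\gamma K/\log K\rfloor$, which proves (a), and with $c=0$, which proves (c).

In $I_2$ only the agents of the groups $W_j$ are not additive. Before the perturbation, the utility of such an agent is an additive function, with value $3$ for prize edges and at most $2$ for other edges, plus a bonus that is non-decreasing in the number of her prize edges. Rank her edges by their perturbed additive values. Adding an edge, or replacing an edge by a better one, raises the additive part and does not lower the bonus. So the preferences are responsive. Here $n/(84\cdot17)\ge K/52000$, so for large $K$ the Claim applies with $c=\lfloor\gamma K\rfloor$. This proves (b).
\end{proof}

\section{Near feasible solutions for additive preferences}\label{sec:additive}

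In this section we prove our main result.

\begin{Th}\label{th:main}
For every integer $s\ge2$, every stable fixtures instance with additive preferences has a supplemented strong core solution $M$ such that
\[
|M(v)|\le\Big(1+\frac{3}{s-1}\Big)k(v)+(2s)^{2s}\qquad\text{for all }v\in N.
\]
\end{Th}

As in Scarf's theorem, we look for a mixture of coalitions that gives the agents lotteries over good sets of partners. To be safe against rounding, each agent also \emph{points} at the best edge of her set that she has not secured yet, and requests a much larger share of it. Such requests may pile up at a popular agent. We prevent this by giving her a large weight in the coalition, which limits how much of the coalition can be used in the mixture.

Throughout the section we put
\[
\rho=\frac{s}{s-1},\qquad D=2s,\qquad C=D(sD)^{s-1}=2^ss^{2s-1}.
\]
For each agent $v$ we fix a strict ranking $>_v$ of $E(v)$ by non-increasing value.

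\subsection{Weights for a coalition}

\begin{Lemma}\label{lem:weights}
Take a finite graph in which every vertex points to at most one of its neighbours. Let $d(v)$ be the degree of $v$, and write $w\sim v$ if $w$ is adjacent to $v$ and $w\to v$ if $w$ points to $v$. Then there are positive weights $\omega_v$ such that every vertex $v$ satisfies
\[
\sum_{w\sim v}(\omega_w-\omega_v)^++D\sum_{w\to v}\omega_w\le\Big(\frac{2d(v)}{s}+C\Big)\omega_v.
\]
\end{Lemma}

\begin{proof}
We may assume that the graph is connected. Denote the left-hand side by $F_v(\omega)$, and let $\beta_v=2d(v)/s+C$. Consider the continuous map of the unit simplex to itself that sends $\omega$ to the normalisation of $(\omega_v+F_v(\omega)/\beta_v)_v$. By Brouwer's theorem it has a fixed point $\omega$. There is then a number $\theta\ge0$ with $F_v(\omega)=\theta\beta_v\omega_v$ for all $v$. If $\omega_v=0$ then $F_v(\omega)=0$, so all neighbours of $v$ have weight zero. By connectivity all the weights are therefore positive. It remains to show that $\theta\le1$.

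For $x,y>0$ we have
\[
x^{s-1}(y-x)^+\le\frac{y^s}{s}\qquad\text{and}\qquad Dx^{s-1}y\le\frac{x^s}{s}+Cy^s.
\]
The first inequality follows from $y^s\ge x^s+sx^{s-1}(y-x)$. In the second, the left-hand side is at most $x^s/s$ if $x\ge sDy$, and at most $Cy^s$ otherwise. We apply them with $x=\omega_v$ and $y=\omega_w$. At most $d(v)$ vertices point to $v$, and each vertex points at most once, so
\[
\theta\sum_v\beta_v\omega_v^s=\sum_v\omega_v^{s-1}F_v(\omega)\le\sum_w\frac{d(w)}{s}\omega_w^s+\sum_v\frac{d(v)}{s}\omega_v^s+C\sum_w\omega_w^s=\sum_v\beta_v\omega_v^s.
\]
Hence $\theta\le1$.
\end{proof}

\subsection{A dominating mixture of coalitions}

A \emph{proposal} $a=(S_a,T_a,\pi_a)$ consists of a non-empty set $S_a\subseteq N$ of \emph{members}, a matching $T_a$ of $G$, and a pointer $\pi_a(v)\in T_a(v)\cup\{\bot\}$ for each member $v$. The symbol $\bot$ means that $v$ does not point. The matching $T_a$ may also cover non-members. They will stand for agents who join a weakly blocking coalition without getting anything new.

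For each proposal $a$ we apply Lemma \ref{lem:weights} to the graph on $S_a$ formed by the edges of $T_a$ inside $S_a$, where $w\to v$ if $\pi_a(w)=wv$. We fix the resulting weights $\omega^a_v$, and we put $\omega_v^a=0$ and $\pi_a(v)=\bot$ for $v\notin S_a$.

There are finitely many proposals. For a probability distribution $x$ on them let
\[
\ell_v=\sum_ax_a\omega^a_v,\qquad\ell=\max_v\ell_v>0,\qquad\mu_v(a)=\frac{x_a\omega_v^a}{\ell}.
\]
The measure $\mu_v$ has total mass at most one. We call $v$ \emph{tight} if this mass is one, that is, if $\ell_v=\ell$. For $e\in E(v)$ let
\[
y_v(e)=\mu_v\{a:e\in T_a\},\qquad q_v(e)=\mu_v\{a:\pi_a(v)=e\},
\]
and define the \emph{request} of $v$ for $e$ by
\[
r_v(e)=\rho\,y_v(e)+D\,q_v(e).
\]
All these quantities are continuous in $x$. A proposal $(S,T,\pi)$ is \emph{admissible at $x$} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] Let $v\in S$. If $\pi(v)$ is an edge $e$, then $r_v(e)\le1$, and $r_v(f)\ge1$ for all $f\in T(v)$ with $f>_ve$. If $\pi(v)=\bot$, then $r_v(f)\ge1$ for all $f\in T(v)$.
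\item[(A2)] If $v\notin S$, then $r_v(f)\ge1$ for all $f\in T(v)$.
\end{enumerate}
These are closed conditions on $x$. Every pair $(S,T)$ that satisfies (A2) extends to an admissible proposal: let each member $v$ point at the best edge $e\in T(v)$ with $r_v(e)<1$, if there is one. Taking $T=\emptyset$ shows that admissible proposals always exist.

An agent $v$ orders the proposals $a$ of which she is a member by $u_v(T_a(v))$. Among those of equal utility she prefers the ones in which she points, and otherwise she is indifferent. We write $a\unrhd_vb$ if $a$ is at least as good as $b$ in this order.

\begin{Lemma}\label{lem:dominate}
There is a distribution $x$ with the following properties.
\begin{enumerate}
\item[(i)] Every proposal in $\supp x$ is admissible at $x$.
\item[(ii)] Let $S\ne\emptyset$ and a matching $T$ satisfy (A2) at $x$ with strict inequalities. Then there are a proposal $b=(S,T,\pi)$ admissible at $x$ and a tight agent $v\in S$ such that $a\unrhd_vb$ for all $a\in\supp\mu_v$.
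\end{enumerate}
\end{Lemma}

\begin{proof}
For $v\in S_a$ put $c_v(a)=(|N|+1)^i$ if $a$ is in the $i$-th best indifference class of $\unrhd_v$. For a distribution $p$ on $N$ let $\cost_p(a)=\sum_{v\in S_a}p_vc_v(a)$.

For each proposal $a$ consider the pairs $(x,p)$ for which $a$ is admissible at $x$ and minimises $\cost_p$ among the proposals admissible at $x$. Let $\Gamma_a$ be the closure of the set of these pairs. The sets $\Gamma_a$ cover all pairs. Map $(x,p)$ to the set of all $(x',p')$ such that $x'$ is supported on $\{a:(x,p)\in\Gamma_a\}$ and $p'$ is supported on the agents that are tight at $x$. This correspondence has a closed graph and non-empty convex values, so by Kakutani's theorem it has a fixed point $(x,p)$. Property (i) holds because admissibility is a closed condition.

Let $a^*$ be a proposal of largest cost in $\supp x$, and let $\kappa=\cost_p(a^*)$. An agent with $p_v>0$ is tight, so she is a member of some proposal in $\supp x$. Hence $\kappa>0$. Take a sequence $(x^i,p^i)\to(x,p)$ along which $a^*$ is a cheapest admissible proposal.

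Let $(S,T)$ be as in (ii). For large $i$ it satisfies (A2) at $x^i$, so it extends to a proposal admissible at $x^i$. Passing to a subsequence, we may assume that this is always the same proposal $b$. In the limit, $b$ is admissible at $x$ and $\cost_p(b)\ge\kappa$. So some $v\in S$ has $p_vc_v(b)\ge\kappa/|N|$. Then $p_v>0$, and $v$ is tight. Every $a\in\supp\mu_v$ lies in $\supp x$ and has $v$ as a member, so
\[
p_vc_v(a)\le\kappa\le|N|\,p_vc_v(b).
\]
Thus $c_v(a)<(|N|+1)c_v(b)$, which means that $a\unrhd_vb$.
\end{proof}

From now on $x$ is fixed as in Lemma \ref{lem:dominate}. We grant each edge $e=vw$ the larger of its two requests, up to one:
\[
z(e)=\min\big\{1,\max\{r_v(e),r_w(e)\}\big\}.
\]

\begin{Lemma}\label{lem:load}
Every agent $v$ satisfies $z(E(v))\le\rho(1+2/s)k(v)+\rho C+D$.
\end{Lemma}

\begin{proof}
Each $T_a$ is a matching and each member points at most once, so $r_v(E(v))\le\rho k(v)+D$. Let $e=vw$. If $r_v(e)\ge1$ then $z(e)\le r_v(e)$. If $r_v(e)<1$ then, by (A2), $v$ is a member of every $a\in\supp x$ with $e\in T_a$. In this case
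\[
z(e)-r_v(e)\le\big(r_w(e)-r_v(e)\big)^+\le\sum_{\substack{a:\ e\in T_a\\ v,w\in S_a}}\frac{x_a}{\ell}\Big(\rho\,(\omega^a_w-\omega^a_v)^++D\,\omega^a_w\,\mathbf{1}[\pi_a(w)=e]\Big),
\]
since the proposals with $w\notin S_a$ contribute nothing to $r_w(e)$. We sum over the edges at $v$ and apply Lemma \ref{lem:weights} to each proposal, using $\rho\ge1$ and $|T_a(v)|\le k(v)$. This gives
\[
z(E(v))-r_v(E(v))\le\rho\sum_a\frac{x_a}{\ell}\Big(\frac{2k(v)}{s}+C\Big)\omega_v^a\le\rho\Big(\frac{2k(v)}{s}+C\Big).\qedhere
\]
\end{proof}

\subsection{Rounding}

The next lemma is the rounding of \cite{BCKM2013}, adapted to graphs that need not be bipartite.

\begin{Lemma}\label{lem:round}
There is a set $M\subseteq E$ that contains every edge with $z(e)=1$, such that $\big||M\cap B|-z(B)\big|<2$ for every agent $v$ and every initial segment $B$ of her ranking.
\end{Lemma}

\begin{proof}
Orient the edges arbitrarily. Split each initial segment $B$ of each agent $v$ into the set $B^+$ of edges leaving $v$ and the set $B^-$ of edges entering $v$. The sets $B^+$ and the singletons form a laminar family on $E$, and so do the sets $B^-$. The incidence matrix of the union of two laminar families is totally unimodular \cite{Edmonds1970}. Consider the system $\lfloor z(A)\rfloor\le\xi(A)\le\lceil z(A)\rceil$, where $A$ runs over both families. It is solved by $\xi=z$, so it has an integer solution. This is the characteristic vector of a set $M$ whose error is less than one on each of $B^+$ and $B^-$.
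\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $M$ be given by Lemma \ref{lem:round}. We have $\rho(1+2/s)=1+3/(s-1)$ and $\rho C+D+2\le(2s)^{2s}$, so the bound on $|M(v)|$ follows from Lemma \ref{lem:load}. Note also that
\begin{equation}\label{eq:secure}
r_v(e)\ge1\quad\text{implies}\quad e\in M.
\end{equation}

Suppose that a coalition $U$ weakly blocks $M$ with a matching $T$. Let $S\subseteq U$ be the set of agents $w$ who have an edge $e\in T(w)$ with $r_w(e)\le1$. An agent who strictly improves has an edge in $T\setminus M$, so she is in $S$ by \eqref{eq:secure}. Thus $S\ne\emptyset$, and $(S,T)$ satisfies (A2) with strict inequalities. Let the proposal $b$ and the tight agent $v\in S$ be given by Lemma \ref{lem:dominate}(ii), and put $t=u_v(T(v))$. We show that $u_v(M(v))>t$, which contradicts weak blocking.

Let $e_1>_v\dots>_ve_d$ be the edges at $v$, and let $B_j=\{e_1,\dots,e_j\}$. Let $i\in\{0,\dots,d\}$ be the largest index with $q_v(B_i)<1/s$. Since $v$ is tight, $\mu_v$ is a probability distribution, and the event
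\[
\mathcal{E}=\{a\in\supp\mu_v:\pi_a(v)\notin B_i\}
\]
has probability greater than $1-1/s=1/\rho$. Let $y'(e)$ be the probability that $e\in T_a$, conditional on $\mathcal{E}$. Then $y'(e)\le\min\{1,\rho y_v(e)\}$. Every $a\in\mathcal{E}$ has $u_v(T_a(v))\ge t$, so
\begin{equation}\label{eq:mean}
\sum_{e\in E(v)}u_v(e)y'(e)\ge t.
\end{equation}
We compare $M$ with $y'$ on each initial segment $B_j$.

First let $j\le i$. If $e\in B_j$ and $y'(e)>0$, then $e\in T_a$ for some $a\in\mathcal{E}$. In this admissible proposal $v$ either does not point or points at an edge worse than $e$. So $r_v(e)\ge1$ by (A1), and $e\in M$. Hence $|M\cap B_j|\ge y'(B_j)$.

Now let $j>i$. Every $e\in E(v)$ satisfies $z(e)\ge y'(e)+Dq_v(e)$. Indeed, if $q_v(e)>0$ then $r_v(e)\le1$ by (A1), so $z(e)\ge r_v(e)$; and if $q_v(e)=0$ then $z(e)\ge\min\{1,\rho y_v(e)\}\ge y'(e)$. Since $Dq_v(B_j)\ge D/s=2$, we get
\[
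|M\cap B_j|>z(B_j)-2\ge y'(B_j).
\]

With the convention $u_v(e_{d+1})=0$, summation by parts gives
\[
u_v(M(v))-\sum_{e\in E(v)}u_v(e)y'(e)=\sum_{j=1}^d\big(u_v(e_j)-u_v(e_{j+1})\big)\big(|M\cap B_j|-y'(B_j)\big).
\]
All terms on the right are non-negative. If $i<d$ then the last one is positive, and \eqref{eq:mean} gives $u_v(M(v))>t$.

It remains to consider $i=d$. Suppose that $u_v(M(v))\le t$. Every $a\in\mathcal{E}$ now has $\pi_a(v)=\bot$, so $T_a(v)\subseteq M(v)$ by (A1) and \eqref{eq:secure}. As $u_v(T_a(v))\ge t$ and the values are positive, it follows that $T_a(v)=M(v)$ and that this set has utility exactly $t$. Therefore
\[
r_v(e)\ge\rho\,\mu_v(\mathcal{E})>1\qquad\text{for all }e\in M(v).
\]
Take any $a\in\mathcal{E}$. It gives $v$ the same utility as $b$, she does not point in it, and $a\unrhd_vb$. So she does not point in $b$ either. Since $b$ is admissible, this gives $T(v)\subseteq M(v)$. But then $r_v(e)>1$ for all $e\in T(v)$, contrary to $v\in S$.
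\end{proof}

A Pareto improvement of a supplemented strong core solution is again such a solution. So $M$ can also be chosen Pareto-optimal among the edge sets that satisfy the bounds of Theorem \ref{th:main}. Combining the theorem with Section \ref{sec:empty} we get the following, for the supplemented core and the supplemented strong core alike.

\begin{Cor}\label{cor:tight}
Consider all instances with additive preferences.
\begin{enumerate}
\item[(a)] The least excess that guarantees a solution whenever the capacities are at most $K$ is $\Omega(K/\log K)$ and $\mathcal{O}(K\log\log K/\log K)$.
\item[(b)] As $\varepsilon\to0$, the least integer $C(\varepsilon)$ that guarantees a solution with $|M(v)|\le(1+\varepsilon)k(v)+C(\varepsilon)$ for all $v$ is $2^{\Omega(1/\varepsilon)}$ and $2^{\mathcal{O}(\varepsilon^{-1}\log\varepsilon^{-1})}$.
\end{enumerate}
\end{Cor}

\begin{proof}
For the upper bound in (a) let $K$ be large and apply Theorem \ref{th:main} with $s=\lfloor\log K/(4\log\log K)\rfloor$, so that $(2s)^{2s}\le\sqrt K$. For the one in (b) take $s=\lceil3/\varepsilon\rceil+1$. The lower bound in (a) is Theorem \ref{th:lower}(a). For the one in (b) apply that theorem with $K=\lfloor2^{\gamma/(2\varepsilon)}\rfloor$. Then $\varepsilon K+C(\varepsilon)>\gamma K/\log K\ge2\varepsilon K$, so $C(\varepsilon)>\varepsilon K$.
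\end{proof}

\section{Solutions computed from the rankings}\label{sec:ttc}

In many markets the coordinator only learns how the agents rank their individual partners. In this section we look for a single solution that works for all responsive preferences with the given rankings.

\subsection{Doubling the capacities with TTC}

Algorithm \ref{alg:ttc} is Gale's Top Trading Cycle algorithm \cite{ShapleyScarf1974}, run as if each agent $v$ owned $k(v)$ copies of herself. It is a small modification of Algorithm 1 in \cite{BiroCsaji}. The difference is that an agent is charged only for the edges she picks herself, and that the two ends of an edge may pick it at different times.

\begin{algorithm}[h]\caption{TTC for responsive preferences}\label{alg:ttc}
\begin{algorithmic}
\State Make every agent $v$ active and set $A(v)=\emptyset$.
\While{there is an active agent}
\If{some active $v$ has no edge outside $A(v)$ to an active agent}
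\State Deactivate $v$.
\Else
\State Let each active $v$ point along her best such edge.
\State Find a directed cycle, possibly of length two.
\State Each $v$ on the cycle picks her edge and adds it to $A(v)$.
\State Deactivate, one by one, the active agents with $|A(v)|=k(v)$.
\EndIf
\EndWhile
\State Return $M=\bigcup_vA(v)$.
\end{algorithmic}
\end{algorithm}

\begin{Th}\label{th:ttc}
Given the strict rankings of a stable fixtures instance, Algorithm \ref{alg:ttc} finds in $\mathcal{O}(|N|+|E|)$ time a set $M$ with $|M(v)|\le2k(v)$ for all $v$ that is a supplemented strong core solution for all preferences responsive to these rankings.
\end{Th}

\begin{proof}
An agent on a cycle picks one edge, and one edge is picked towards her. So exactly $|A(v)|\le k(v)$ different edges are picked towards $v$, and $|M(v)|\le2k(v)$.

To find the cycles we keep a path of pointers on a stack and extend it from its last agent. Each preference list is scanned once. An agent leaves the stack only when she picks an edge or is deactivated, so the running time is linear.

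Let $T$ be a matching inside a coalition $U$ with $T(v)\succeq_vM(v)$ for all $v\in U$. We prove that $T(v)=A(v)=M(v)$ for all $v\in U$, by induction on the order of deactivation. This shows that nobody improves strictly.

Let $v\in U$ and $vw\in T(v)$. If $w$ was deactivated before $v$, then $T(w)=A(w)=M(w)$. The $|A(w)|$ edges picked towards $w$ lie in $M(w)$, so they are all the edges of $M(w)$. In particular $vw\in A(v)$.

Hence every edge of $T(v)\setminus A(v)$ leads to an agent who stayed active longer than $v$. If there is such an edge then $v$ picked $k(v)$ edges, each of them better than every edge of $T(v)\setminus A(v)$. Since $|T(v)|\le k(v)$, responsiveness gives $M(v)\succeq_vA(v)\succ_vT(v)$, a contradiction. So $T(v)\subseteq A(v)\subseteq M(v)$, and $T(v)\succeq_vM(v)$ forces equality.
\end{proof}

\subsection{Optimality of the factor two}

\begin{Th}\label{th:ordinal}
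For every $K\ge2$ there is a bipartite graph with strict rankings and all capacities equal to $K$, such that every $M$ with $|M(v)|\le2K-2$ for all $v$ is blocked under some additive preferences consistent with the rankings.
\end{Th}

\begin{proof}
Let $q=2K$. Take a complete bipartite graph with classes $U_1,\dots,U_q$ on one side and $V_1,\dots,V_q$ on the other, each of size $n$. Every edge is \emph{liked} by one of its ends and \emph{disliked} by the other. We need the following property. For all $A\subseteq U_i$ and $B\subseteq V_j$ of size at least $n/q$ and all $t\in\{0,\dots,K\}$, there are $K$-element sets $A'\subseteq A$ and $B'\subseteq B$ such that, among the edges between them, each agent of $A'$ likes exactly $t$ and each agent of $B'$ likes exactly $K-t$.

Choose the liking ends independently and uniformly at random. A $t$-regular bipartite graph on $K+K$ vertices exists, so a given pair $A',B'$ is suitable with probability at least $2^{-K^2}$. For given $A,B,t$ there are at least $\lfloor n/(qK)\rfloor^2$ edge-disjoint pairs. Hence the property fails with probability at most
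\[
q^2\,4^n(K+1)\big(1-2^{-K^2}\big)^{\lfloor n/(qK)\rfloor^2},
\]
which is less than one for large $n$. Fix a choice with the property.

Give each of these agents $3K$ private dummies. She ranks her liked edges first, in increasing order of the class index of the other end, then the edges to her dummies, and then her disliked edges. The remaining ties are broken arbitrarily.

Suppose that $|M(v)|\le2K-2$ for all $v$ and that $M$ is not blocked under any consistent additive preferences. If a set has more edges than $M(v)$ in some initial segment of the ranking of $v$, then she prefers it to $M(v)$ for suitable values, namely values close to $1$ on the segment and close to $0$ elsewhere. These values can be chosen separately for each agent.

Every agent of the classes has at least $K$ unmatched dummies and does not block with them. So at least $K$ of her edges in $M$ are liked or lead to dummies, and at most $K-2$ are disliked.

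Let $G_v(j)$ be the number of edges of $M$ that $v$ likes and that lead to classes of index at most $j$. Let $g_{ij}$ be the least integer such that at least $n/q$ agents $v\in U_i$ have $G_v(j)\le g_{ij}$. Define $g'_{ji}$ in the same way from the numbers $G_w(i)$ for $w\in V_j$. If $g_{ij}+g'_{ji}\le K-2$, then the property, applied to these two sets of agents with $t=g_{ij}+1$, gives a blocking coalition $A'\cup B'$. Thus
\[
g_{ij}+g'_{ji}\ge K-1\qquad\text{for all }i,j.
\]

On the other hand, more than $(1-1/q)n$ agents $v\in U_i$ have $G_v(j)\ge g_{ij}$. The edges counted here are disliked by their ends in $V_1\cup\dots\cup V_j$, so
\[
(1-1/q)\,n\sum_{i}g_{ij}\le jn(K-2)\qquad\text{for all }j.
\]
The same holds with the two sides exchanged. Adding all these inequalities we get $(1-1/q)q^2(K-1)\le q(q+1)(K-2)$, that is, $q\le2K-3$. This is a contradiction.
\end{proof}

\section*{Final notes}

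We showed that additive preferences always admit a supplemented strong core solution with excess $o(K)$, and that this fails both for responsive preferences and for a coordinator who only knows the rankings. Three questions remain open.

The first is the factor $\log\log K$ between the bounds of Corollary \ref{cor:tight}(a). The second is whether the solution of Theorem \ref{th:main} can be found in polynomial time for fixed $s$. Our proof takes a fixed point over exponentially many proposals, and by Theorem \ref{th:ordinal} an algorithm for large $s$ would have to use the values and not just the rankings. The third is the best factor by which large capacities have to be multiplied when the responsive preferences are fully known. Theorems \ref{th:lower} and \ref{th:ttc} place it between $1+10^{-5}$ and $2$, and we made no attempt to optimise the lower constant.

\begin{thebibliography}{99}

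\bibitem{AzevedoHatfield}
E.~M. Azevedo and J.~W. Hatfield. Existence of equilibrium in large matching markets with complementarities. Working paper, 2018.

\bibitem{Billera1970}
L.~J. Billera. Some theorems on the core of an $n$-person game without side-payments. \emph{SIAM Journal on Applied Mathematics}, 18:567--579, 1970.

\bibitem{BiroCsaji}
P.~Bir\'o and G.~Cs\'aji. Strong core and Pareto-optimal solutions for the multiple partners matching problem under lexicographic preferences. arXiv:2202.05484, 2022. Journal version: Strong core and Pareto-optimality in the multiple partners matching problem under lexicographic preference domains. \emph{Games and Economic Behavior}, 145:217--238, 2024.

\bibitem{Blair1988}
C.~Blair. The lattice structure of the set of stable matchings with multiple partners. \emph{Mathematics of Operations Research}, 13:619--628, 1988.

\bibitem{BCKM2013}
E.~Budish, Y.-K. Che, F.~Kojima, and P.~Milgrom. Designing random allocation mechanisms: theory and applications. \emph{American Economic Review}, 103:585--623, 2013.

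\bibitem{CKK2019}
Y.-K. Che, J.~Kim, and F.~Kojima. Stable matching in large economies. \emph{Econometrica}, 87:65--110, 2019.

\bibitem{Csaji2025}
G.~Cs\'aji. Near-feasible solutions to complex stable matching problems. arXiv:2502.02503, 2025.

\bibitem{CsajiNguyen2026}
G.~Cs\'aji and T.~Nguyen. Core-stable kidney exchange via altruistic donors. arXiv:2602.10725, 2026.

\bibitem{EGL}
F.~Echenique, S.~Goel, and S.~Lee. Stable allocations in discrete exchange economies. arXiv:2202.04706, 2022.

\bibitem{Edmonds1970}
J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{Huang2023}
C.~Huang. Concave many-to-one matching. arXiv:2309.04181, 2023.

\bibitem{JagadeesanVocke}
R.~Jagadeesan and K.~Vocke. Stability in large markets. \emph{Review of Economic Studies}, 2024.

\bibitem{KonishiUnver2006}
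H.~Konishi and M.~U. \"Unver. Credible group stability in many-to-many matching problems. \emph{Journal of Economic Theory}, 129:57--80, 2006.

\bibitem{NguyenVohra2018}
T.~Nguyen and R.~Vohra. Near-feasible stable matchings with couples. \emph{American Economic Review}, 108:3154--3169, 2018.

\bibitem{PH2004}
A.~Predtetchinski and P.~J.-J. Herings. A necessary and sufficient condition for non-emptiness of the core of a non-transferable utility game. \emph{Journal of Economic Theory}, 116:84--92, 2004.

\bibitem{Roth1984}
A.~E. Roth. Stability and polarization of interests in job matching. \emph{Econometrica}, 52:47--57, 1984.

\bibitem{Scarf1967}
H.~E. Scarf. The core of an $N$ person game. \emph{Econometrica}, 35:50--69, 1967.

\bibitem{ShapleyScarf1974}
L.~Shapley and H.~Scarf. On cores and indivisibility. \emph{Journal of Mathematical Economics}, 1:23--37, 1974.

\bibitem{Sotomayor1999}
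M.~Sotomayor. Three remarks on the many-to-many stable matching problem. \emph{Mathematical Social Sciences}, 38:55--70, 1999.

\bibitem{XiaoLuFang}
H.~Xiao, T.~Lu, and Q.~Fang. Approximate core allocations for multiple partners matching games. arXiv:2107.01442, 2021.

\end{thebibliography}

\end{document}
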